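# Isotropic triples over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann, Lorand and Weinstein classified the indecomposable triples of isotropic subspaces of a symplectic space over a perfect field of characteristic not 2. We remove both hypotheses on the field and give complete isometry invariants for all triples, decomposable or not. The new invariants are the Maslov forms of a canonical sequence of symplectic reductions. In characteristic 2 there are new families of indecomposables, and the dichotomy between split and non-split triples fails, even over an algebraically closed field. We also determine exactly which triples can be cancelled from orthogonal sums.

## 1. Introduction

Let $k$ be any field. All spaces are finite-dimensional, and *symplectic* means nondegenerate and alternating. A *triple* $T=(V,\omega;I_1,I_2,I_3)$ is a symplectic space with three isotropic subspaces. Put $C_i=I_i^\perp$.

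Forgetting $\omega$ leaves a *sextuple*, that is, a vector space with three pairs of subspaces $I_i\subseteq C_i$. The dual $N^*$ of a sextuple $N$ is the dual space with the annihilator pairs $C_i^\circ\subseteq I_i^\circ$. The standard symplectic form makes $N\oplus N^*$ into the *hyperbolic* triple $\operatorname{Hyp}(N)$, called the symplectification in [HLW]. A triple is hyperbolic exactly when its sextuple is a direct sum of two Lagrangian summands.

### Previous results

Sextuples are representations of a quiver of type $\tilde E_6$ and are classified over every field [DR]. The symplectic multiple flag varieties with finitely many orbits were determined in [MWZ].

The strongest result on general triples that I know is that of Herrmann, Lorand and Weinstein [HLW]. For $k$ perfect of characteristic not 2, they classify the indecomposable triples. Each is either hyperbolic or has an indecomposable sextuple, and in the second case the symplectic forms are parametrized by square classes or norm classes. They build on the general theory of [QSS] and [Se], which in characteristic not 2 reduces such problems to Hermitian forms. They leave invariants of general triples and uniqueness of decompositions to future work.

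Two special cases of the problem are classical (see §4): congruence of nondegenerate bilinear forms, and conjugacy in symplectic groups. For these, including work in characteristic 2, see G. E. Wall [W1], Riehm [R] and Hesselink [He]. I claim no novelty for these two cases.

### New results

Kashiwara's quadratic form [LV] on the external direct sum $I_1\oplus I_2\oplus I_3$ is
$$\kappa(T)(x)=\omega(x_1,x_2)+\omega(x_2,x_3)+\omega(x_3,x_1).$$
On the subspace $x_1+x_2+x_3=0$, the bilinear form $\omega(x_1,y_2)$ of C. T. C. Wall [W2] is symmetric, because $\omega(x_1+x_2,y_1+y_2)=0$. Let $b(T)$ be its nondegenerate quotient. Put
$$J=(C_1\cap C_2\cap C_3)+I_1\cap(I_2+I_3)+I_2\cap(I_3+I_1)+I_3\cap(I_1+I_2).$$
The *derived triple* $T'$ is the symplectic space $J^\perp/(J\cap J^\perp)$ with the images of the subspaces $I_i\cap J^\perp$. Iterating, set
$$\kappa_r(T)=\kappa(T^{(r)}),\qquad b_r(T)=b(T^{(r)})\qquad(r\ge0).$$
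The sequence $T^{(r)}$ is eventually constant.

For $a\in k[x]$ write $\bar a(x)=a(1-x)$. A monic irreducible $p$ is *self-conjugate* if $\bar p=\pm p$. Then $F_p=k[x]/(p)$ inherits an involution, with fixed field $F_p^+$. In §5 we attach to $T$ a $(-1)^{m\deg p}$-Hermitian form $\chi_{p,m}(T)$ over $F_p$, for each $m\geq1$. All these invariants are additive under orthogonal sums.

**Theorem A.** *Over any field, two triples are isometric if and only if*

1. *their sextuples are isomorphic;*
2. *their forms $\chi_{p,m}$ are isometric for all $p,m$;*
3. *their forms $b_r$ are isometric for all $r$;*
4. *when $\operatorname{char}k=2$, their forms $\kappa_r$ are isometric for all $r$.*

The next theorem uses indecomposable sextuples $X_r,Y_r,\Delta_r$ for $r\ge0$, defined in §7. In the notation of [HLW], $X_r$ is the even-dimensional one of $A(3r+1,0)$ and $A(3r+2,0)$, $Y_r$ is the other one, and $\Delta_r=\Delta_2(r+1;1)$ has dimension $3r+3$. Write $\wp(k)=\{c^2+c:c\in k\}$.

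**Theorem B.** *Over any field, the indecomposable triples are the following.*

1. *Triples $\Gamma(p,m;c)$ of dimension $3m\deg p$, with indecomposable sextuple. Here $p$ is self-conjugate, $m\deg p$ is even, and $c\in (F_p^+)^\times/\{z\bar z:z\in F_p^\times\}$.*
2. *If $\operatorname{char}k\ne2$: triples $X_r(a)$ with sextuple $X_r$, where $r\ge0$ and $a\in k^\times/k^{\times2}$.*
3. *If $\operatorname{char}k=2$: the triples in the table below. Here $a\in k^\times/k^{\times2}$, $\alpha\in k/\wp(k)$, and $\varphi$ is an isometry class of anisotropic nonsingular binary quadratic forms.*
4. *The triples $\operatorname{Hyp}(N)$ with $N$ indecomposable, except when $N$ is the sextuple of a triple in 1 or 2.*

| Triples in characteristic 2 | Sextuple |
|---|---|
| $X_0(a)$, $X_1(a)$, and $X_r(a,\alpha)$ for $r\ge2$ | $X_r$ |
| $Y_r(\varphi)$ for $r\ge1$ | $Y_r\oplus Y_r$ |
| $Z_0(a)$, and $Z_r(a,\alpha)$ for $r\ge1$ | $\Delta_r\oplus\Delta_r^*$ |

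*The only isometries between members of this list are $\operatorname{Hyp}(N)\cong\operatorname{Hyp}(N^*)$.*

The families $Y$ and $Z$ are neither hyperbolic nor linearly indecomposable. The family $Z$ exists over every field of characteristic 2, in every positive dimension divisible by 6. In §8 we settle cancellation and count the isometry classes over perfect fields of characteristic 2.

The main step is Lemma 4, which recovers a triple from its derived triple. Encoding symplectic data by a nonsymmetric bilinear form follows [W1]. The use of a sequence of quadratic invariants is modelled on the classification of linking forms on finite 2-groups [KK].

## 2. Preliminaries

The *radical* of a quadratic form always means the radical of its polar form. The form is *nonsingular* if this radical is zero. It is *split* if it is an orthogonal sum of hyperbolic planes and a zero form. Write $q\sim\tilde q$ if the two forms become isometric after adding split forms.

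Witt's extension theorem [EKM, Theorem 8.3] holds in every characteristic in this form: given two isometric quadratic spaces, any isometry between subspaces that meet the radicals trivially extends to the whole spaces. The same holds for alternating forms. We need a variant.

**(W)** *Given two isometric quadratic or alternating spaces, let $\phi$ be an isometry between subspaces containing the radicals. If $\phi$ maps radical onto radical, then it extends to the whole spaces.*

Indeed, write the domain of $\phi$ as $A\oplus L$, where $L$ is the radical. Extend $\phi|_A$ to an isometry $\psi$. Now use $\psi$ on a complement of $L$ containing $A$, and use $\phi$ on $L$.

**Lemma 1.** *Nonsingular and zero quadratic forms can be cancelled from orthogonal sums of quadratic forms. The plane $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ can be cancelled from orthogonal sums of nondegenerate symmetric bilinear forms.*

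*Proof.* Nonsingular forms cancel by Witt's theorem. Zero forms cancel because a quadratic form is determined by its dimension and its quotient by the subspace of radical vectors of value 0.

For the last statement we may assume characteristic 2. The vectors with $b(v,v)=0$ form a subspace $A_0$. For $v\in A_0$, the transvections $z\mapsto z+c\,b(z,v)v$ are isometries. If $x,x'\in A_0$ and $b(x,x')\neq0$, a transvection along $x+x'$ takes $x$ to $x'$.

Let $(x,y)$ and $(x',y')$ be hyperbolic pairs. One of $y,y',y+y'$ pairs nontrivially with both $x$ and $x'$, so we can arrange $x=x'$. We then move $y$ to $y'$ while fixing $x$, directly if $b(y,y')\ne0$ and through $x+y$ otherwise. Hence the two planes have isometric orthogonal complements. ∎

In particular, $q\sim\tilde q$ implies $q\cong\tilde q$ when the forms have equal dimensions and radicals of equal dimensions.

We use the Krull–Schmidt theorem for sextuples freely. We also use the following observation.

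**(S)** *Let $N$ be a direct summand of the sextuple of $T$, with the same dimension vector as $N^*$. If $\omega|_N$ is nondegenerate, then $N$ is an orthogonal summand of $T$.*

Indeed, $\omega$ then gives an isomorphism of sextuples $N\to N^*$. So the orthogonal projection $V\to V^*\to N^*\to N$ is a morphism of sextuples.

The next lemma is a standard argument; compare [QSS].

**Lemma 2.** *The sextuple of an indecomposable triple is $N$ or $N\oplus N^*$, with $N$ indecomposable.*

*Proof.* Write the sextuple as a sum of indecomposables $N_i$, and let $\omega_{ij}:N_j\to N_i^*$ be the components of $\omega$. If some $\omega_{ii}$ is an isomorphism, apply (S).

Otherwise, since $\operatorname{End}N_1$ is local, some $\omega_{j1}$ with $j\ne1$ is an isomorphism, and so is $\omega_{1j}$. The entries $\omega_{11},\omega_{jj}$ lie in the radical of the category. Hence $\omega$ is nondegenerate on $N_1\oplus N_j\cong N_1\oplus N_1^*$. Apply (S). ∎

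## 3. Reduction to transversal triples

Call a sextuple or triple *transversal* if $V=I_i\oplus C_j$ for all $i\ne j$.

The *defect* of a sextuple is $\sum_i(\dim I_i+\dim C_i)-3\dim V$. For $\{i,j,l\}=\{1,2,3\}$, let $E_{ij}$ be the sextuple on $k$ with
$$I_i=C_i=C_j=k,\qquad I_j=I_l=C_l=0.$$
We use the following facts about representations of $\tilde E_6$, valid over any field [DR].

* An indecomposable is preprojective, regular or preinjective according as its defect is negative, zero or positive. There are no nonzero morphisms from a later class in this list to an earlier one. Also $\operatorname{Ext}^1(P,Q)=0$ for $P$ preprojective and $Q$ preinjective.
* The regular indecomposables fall into tubes, with no nonzero morphisms between different tubes. One tube $\mathcal T_+$ consists of the indecomposable iterated extensions of $E_{12},E_{23},E_{31}$. Another tube $\mathcal T_-$ consists of those of $E_{21},E_{32},E_{13}$.

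Duality negates the defect, preserves short exact sequences of sextuples, and sends $E_{ij}$ to $E_{lj}$. So it exchanges preprojective and preinjective sextuples, and it exchanges $\mathcal T_+$ and $\mathcal T_-$. For any sextuple $N$,
$$\operatorname{Hom}(E_{ij},N)=I_i\cap C_j,\qquad \operatorname{Hom}(N,E_{ij})=(V/(I_j+C_l))^*.$$
Transversal sextuples have defect zero. It follows that the transversal indecomposables are exactly the regular ones outside $\mathcal T_\pm$.

**Proposition 3.** *Every triple has the form $T\cong T_0\perp\operatorname{Hyp}(N)$ with $T_0$ transversal. This can be done so that $T$ determines $T_0$ up to isometry, and the sextuple of $T$ determines $N$ and the sextuple of $T_0$ up to isomorphism.*

*Proof.* Write the sextuple as $P\oplus R\oplus Q$, with $P$ preprojective, $R$ regular and $Q$ preinjective. Write $R=R_0\oplus R_+\oplus R_-$, where $R_0$ is transversal and $R_\pm$ has its summands in $\mathcal T_\pm$. Self-duality gives $Q\cong P^*$ and $R\cong R^*$.

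The restriction of $\omega$ to two summands $A,B$ is a morphism $A\to B^*$. Hence $Q$ is orthogonal to $Q\oplus R$, and counting dimensions gives $Q^\perp=Q\oplus R$. So $R$ is nondegenerate, and it splits off by (S). Likewise $R_\pm$ are isotropic and orthogonal to $R_0$. Thus $R=T_0\perp\operatorname{Hyp}(R_+)$, where $T_0$ is the triple on $R_0$.

Isomorphisms preserve $Q$ and the tube decomposition of $Q^\perp/Q\cong R$. Therefore $T_0$ is determined up to isometry.

It remains to show that $R^\perp\cong\operatorname{Hyp}(P)$. Replacing $P$ by an isomorphic summand, write $R^\perp=P\oplus Q$. Here $Q$ is Lagrangian and $\omega$ identifies it with $P^*$. For the rest of the proof, $I_i$ and $C_i$ denote the subspaces of $P$.

Call a bilinear form on $P$ *$i$-compatible* if it vanishes on $I_i\times C_i$ and on $C_i\times I_i$. It suffices to find a form $\nu$ that is $i$-compatible for every $i$ and satisfies $\nu-\nu^{\mathsf T}=\omega|_P$. Then $\omega(cx,y)=-\nu(x,y)$ defines a morphism $c:P\to Q$, and its graph is a Lagrangian summand complementary to $Q$.

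The sum $I_1+I_2+I_3$ in $P$ is direct. Indeed, a nontrivial relation $x_1+x_2+x_3=0$ would give a nonzero morphism to $P$ from the regular sextuple formed by three distinct lines $I_i=C_i$ in a plane.

Choose any bilinear $\nu_0$ with $\nu_0-\nu_0^{\mathsf T}=\omega|_P$. It is symmetric on each $I_i$. Since their sum is direct, we may subtract a symmetric form and assume that $\nu_0$ vanishes on each $I_i\times I_i$. Choose projections $\pi_i:P\to I_i$ and put $\mu_i(x,y)=\nu_0(\pi_ix,y)$. Then $\nu_0-\mu_i-\mu_i^{\mathsf T}$ is $i$-compatible.

On $P^*\oplus P$, move the $i$-th pair of subspaces by the shear $(\xi,x)\mapsto(\xi+\mu_i(x,\cdot),x)$. This defines an extension of $P$ by $P^*$, which splits because $\operatorname{Ext}^1(P,P^*)=0$. A splitting is a bilinear form $\mu$ such that $\mu-\mu_i$ is $i$-compatible for each $i$. Take $\nu=\nu_0-\mu-\mu^{\mathsf T}$. This proves the proposition, with $N=P\oplus R_+$. ∎

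## 4. A model for transversal triples

In a transversal sextuple put $U=I_3$ and $S=C_1\cap C_2$. Then $V=I_1\oplus I_2\oplus S$, and the projections of $U$ to $I_1$ and $I_2$ are bijective. Let $g:U\to S$ be the third projection. In the resulting coordinates $V=U\oplus U\oplus S$,
$$\begin{aligned}I_1&=U\oplus0\oplus0,& C_1&=U\oplus0\oplus S,\\ I_2&=0\oplus U\oplus0,& C_2&=0\oplus U\oplus S,\\ I_3&=\{(u,u,gu)\},& C_3&=\{(x,y,s):x=(1-hg)y+hs\}\end{aligned}$$
for a unique $h:S\to U$. The formula for $C_3$ says that it is a complement of $I_1$ containing $I_3$. It is also a complement of $I_2$ exactly when $1-hg$ is invertible.

Call $M=U\oplus S$, with the operator $\theta(u,s)=(hs,gu)$, the *module* of the sextuple. By the formulas, morphisms of transversal sextuples are exactly the pairs of maps on $U$ and $S$ that commute with $g$ and $h$. We therefore identify transversal sextuples with their modules.

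For a transversal triple, the symplectic form in these coordinates is
$$\omega((x,y,s),(x',y',s'))=f(x,y')-f(x',y)-\sigma(s,s'),$$
where $f$ is a nondegenerate bilinear form on $U$ and $\sigma$ is symplectic. Isotropy of $I_3$ says that
$$\beta(u,v):=f(u,v)-f(v,u)=\sigma(gu,gv).\tag{1}$$
Call such a system $W=(U,f,S,\sigma,g)$ a *datum*. Conversely, each datum defines a transversal triple $T(W)$, and isometries of data correspond to isometries of triples. Computing $I_3^\perp$ gives
$$f(hs,u)=\sigma(s,gu),\qquad f(v,u)=f((1-hg)u,v).\tag{2}$$

Data with $g$ surjective amount to nondegenerate bilinear forms. Data with $g$ injective amount to symplectic transformations $1-gh$ of $S$ [W1]. These are the two classical cases mentioned in §1.

Let $B=f\oplus\sigma$ on $M$. By (2), for $u\in U$ and $s\in S$,
$$B(\theta s,u)=B(s,\theta u),\qquad B(\theta u,s)=-B(u,(1-\theta^2)^{-1}\theta s).\tag{3}$$
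So $\ker\theta^n$ and $\operatorname{im}\theta^n$ are orthogonal on both sides. The Fitting decomposition of $\theta$ thus gives a canonical splitting
$$W=W_{\rm inv}\perp W_{\rm nil},$$
with $\theta$ invertible on the first summand and nilpotent on the second.

For a datum $W$ we use the notation
$$q(u)=f(u,u),\qquad K=\ker g,\qquad H=hS,\qquad L=\ker hg=\operatorname{rad}\beta.$$
We have $K\subseteq L$, and $f(u,\cdot)=f(\cdot,u)$ for $u\in L$. By (2), $H$ and $K$ are each other's $f$-orthogonals, on both sides. Also $\ker h=(gU)^\perp$. In characteristic 2, $\beta$ is the polar form of $q$.

Let $b(W)$ be the nondegenerate symmetric form induced by $f$ on $K/(H\cap K)$. Define the *derived datum* $W'$ by
$$U'=H/(H\cap K),\qquad S'=gU/(gU\cap\ker h)\cong U/L,$$
with the induced forms and maps. Its module is $\theta M/(\theta M\cap\ker\theta)$, and
$$\ker g'=(H\cap L)/(H\cap K).\tag{4}$$

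These constructions match those of §1:
$$T(W)'\cong T(W'),\qquad b(T(W))\cong b(W),\qquad \kappa(T(W))\cong(-q)\perp(\text{hyperbolic planes}).\tag{5}$$
For the first, note that $J=K\oplus K\oplus\ker h$ and $J^\perp=H\oplus H\oplus gU$. For the second, the relations $x_1+x_2+x_3=0$ are $(u,0,0)+(0,u,0)-(u,u,0)=0$ with $u\in K$. For the third, the value of $\kappa$ on $(x,0,0),(0,y,0),(u,u,gu)$ is $f(x-u,y-u)-q(u)$.

## 5. Invertible data

This section adapts the usual Hermitian reduction [W1], [Mi]. It needs neither separability nor division by 2.

Suppose $\theta$ is invertible. Identify $S$ with $U$ by $g$, and put $\eta=(hg)^{-1}$. Then $\beta$ is symplectic and $f(u,v)=\beta(\eta u,v)$. Equation (1) becomes
$$\beta(\eta u,v)+\beta(u,\eta v)=\beta(u,v).\tag{6}$$
So invertible data are symplectic spaces with an invertible operator $\eta$ satisfying (6). Let $x$ act by $\eta$. Then $\beta(au,v)=\beta(u,\bar av)$ for $a\in k[x]$.

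The primary components for $p$ and $p_1$ are orthogonal unless $p_1=\pm\bar p$. The primes that are not self-conjugate therefore contribute a hyperbolic triple, which is determined by the module.

Now let $U$ be $p$-primary, with $p$ self-conjugate of degree $d$. Note that $p\neq x$. The involution of $F_p$ is trivial only when $\operatorname{char}k\ne2$ and $p=x-\frac12$. In all other cases $d$ is even.

Put $A_m=k[x]/(p^m)$. Let $\lambda_m:A_m\to k$ take the coefficient of $x^{md-1}$ in the representative of degree less than $md$. The pairing $\lambda_m(ab)$ is nondegenerate, and
$$\lambda_m(\bar a)=(-1)^{md-1}\lambda_m(a),\qquad\lambda_m(p^{m-1}a)=\lambda_1(a).$$
On the $F_p$-space $\ker p^m/(\ker p^{m-1}+p\ker p^{m+1})$ define $\chi_{p,m}$ by
$$\lambda_1(a\,\chi_{p,m}(u,v))=\beta(ap^{m-1}u,v)\qquad(a\in k[x]).$$
For an arbitrary triple $T$, define $\chi_{p,m}(T)$ using the $p$-primary component of the invertible part of $T_0$.

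**These forms determine the $p$-primary datum.** Let $m$ be least with $p^mU=0$. Write $U$ as the direct sum of a free $A_m$-module $U_m$ and a module killed by $p^{m-1}$. The socle $p^{m-1}U_m$ is orthogonal to the second summand. So the radical of $\beta|_{U_m}$ meets the socle trivially, and hence is zero. By induction, $U$ is an orthogonal sum of free $A_m$-modules $U_m$, for various $m$.

On $U_m$, the equation $\lambda_m(a\Phi(u,v))=\beta(au,v)$ defines a unimodular $(-1)^{md}$-Hermitian form $\Phi$ over $A_m$. Its reduction modulo $p$ is $\chi_{p,m}$. Conversely, any such $\Phi$ gives a datum: the form $\lambda_m\circ\Phi$ is skew-symmetric and satisfies (6), so it is alternating.

Suppose two Gram matrices $G$ and $G+E$ of such forms are congruent modulo $p^j$, where $j\geq1$. Since $x+\bar x=1$, the matrix $P=1+xEG^{-1}$ satisfies
$$PG\bar P^{\mathsf T}\equiv G+xE+\bar xE=G+E\pmod{p^{2j}}.$$
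Iterating shows that $\chi_{p,m}$ determines $\Phi$ up to isometry. Hence **an invertible datum is determined by its module and the forms $\chi_{p,m}$.**

If $md$ is even, then $\chi_{p,m}$ is Hermitian for a nontrivial involution, or symmetric in characteristic not 2. In both cases it is diagonalizable. Each rank-one form $\langle c\rangle$ occurs: lift $c$ to $c_0\in A_m$ and take $\Phi=\langle xc_0+\overline{xc_0}\rangle$. The resulting triple is $\Gamma(p,m;c)$.

If $md$ is odd, then $\chi_{p,m}$ is alternating. So $\Phi$ is a sum of hyperbolic planes, and the triple is hyperbolic.

## 6. Reconstruction from the derived datum

**Lemma 4.** *Let $W,\tilde W$ be data with isomorphic modules. Suppose that $W'\cong\tilde W'$ and $b(W)\cong b(\tilde W)$. In characteristic 2, suppose also that $q\cong\tilde q$. Then $W\cong\tilde W$.*

*Proof.* The dimensions of $U$, $S$, $L$ and $H\cap K$ agree for the two data. Put $G=H+K$. Its $f$-orthogonal is $H\cap K$, and
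$$G/(H\cap K)=U'\perp K/(H\cap K).$$

*Step 1: an isometry on $G$.* The hypotheses give isometries of these two summands onto their counterparts for $\tilde W$. The first carries $\ker g'$ onto $\ker\tilde g'$. Lift their sum to a linear bijection $\phi:G\to\tilde G$ that takes $H\cap K$ onto $\tilde H\cap\tilde K$. Then $\phi$ preserves $f$, and $\phi K=\tilde K$. Since $G\cap L=K+(H\cap L)$, equation (4) gives
$$\phi(G\cap L)=\tilde G\cap\tilde L.$$

*Step 2: extension to $U$.* First extend $\phi|_{G\cap L}$ to a linear bijection $L\to\tilde L$.

In characteristic 2 we choose this extension to preserve $q$, as follows. The map $q|_L$ is additive, and $q(L)=\tilde q(\tilde L)$ is a vector space over the subfield $k^2$ of squares. Choose a basis of a complement of $q(G\cap L)$ in $q(L)$, and lift it to $L$ and to $\tilde L$. Complete the lifts to bases modulo $G\cap L$ and $\tilde G\cap\tilde L$ by vectors of value zero. Match these two bases.

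We now have a bijection $G+L\to\tilde G+\tilde L$ that takes $L$ onto $\tilde L$. It preserves $\beta$, and in characteristic 2 it preserves $q$. Apply (W) to $q$ in characteristic 2, and to $\beta$ otherwise. We obtain an extension $\phi:U\to\tilde U$ that preserves $\beta$, and also $q$ in characteristic 2.

*Step 3: correction.* The form $\delta=\phi^*\tilde f-f$ is symmetric and vanishes on $G\times G$. In characteristic 2 it is alternating.

Choose a basis of $U$ that begins with a basis of $G$. Let $\mu$ be the strictly upper triangular part of $\delta$, plus half its diagonal if $\operatorname{char}k\neq2$. Then $\delta=\mu+\mu^{\mathsf T}$ and $\mu(U,G)=0$.

Define $c:U\to U$ by $f(cu,v)=\mu(u,v)$. Its image lies in $H\cap K$. Hence $f(u,cv)=f(cv,u)$ and $f(cu,cv)=0$. It follows that
$$f(u+cu,v+cv)=f(u,v)+\delta(u,v)=\tilde f(\phi u,\phi v).$$
Thus $1+c$ is invertible, and it preserves $K$. So $\psi=\phi(1+c)^{-1}$ is an isometry $(U,f)\to(\tilde U,\tilde f)$ with $\psi K=\tilde K$.

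*Step 4: extension to $S$.* By (1), the map $gu\mapsto\tilde g\psi u$ is a well-defined bijective isometry $gU\to\tilde g\tilde U$. Witt's theorem extends it to $S\to\tilde S$. Together with $\psi$, this is an isometry of data. ∎

**Proof of Theorem A.** The conditions are necessary, because each object in them is an isometry invariant.

Conversely, assume they hold for $T$ and $\tilde T$. By Proposition 3 and §4,
$$T\cong\operatorname{Hyp}(N)\perp T(W_{\rm inv})\perp T(W_{\rm nil}),$$
and similarly for $\tilde T$. By condition 1, the hyperbolic summands are isometric and the corresponding modules are isomorphic. By condition 2 and §5, $W_{\rm inv}\cong\tilde W_{\rm inv}$.

In a hyperbolic triple, $J$ and $J^\perp$ decompose along the two Lagrangian summands. So all its derived triples are hyperbolic. Each of its forms $\kappa_r$ and $b_r$ vanishes on two complementary subspaces. Hence $\kappa_r$ is split, and $b_r$ is a sum of planes $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

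An invertible datum equals its own derived datum. Its forms $b_r$ are zero, and in characteristic 2 its forms $\kappa_r$ are nonsingular.

By Lemma 1 we may cancel the contributions of these two summands from conditions 3 and 4. By (5), the data $W_{\rm nil}^{(r)}$ and $\tilde W_{\rm nil}^{(r)}$ then have isometric forms $b$ for every $r$, and isometric forms $q$ in characteristic 2. Their modules are isomorphic, and they vanish for large $r$. Descending induction with Lemma 4 gives $W_{\rm nil}\cong\tilde W_{\rm nil}$. ∎

## 7. The indecomposables

### Strings and lifts

A nilpotent module is a direct sum of *strings*. A string of length $\ell$ has basis $e,\theta e,\dots,\theta^{\ell-1}e$, with $e\in U$ or $e\in S$. Define:

* $X_r$, the string of length $2r+1$ with $\theta^re\in U$;
* $Y_r$, the string of length $2r+1$ with $\theta^re\in S$;
* $\Delta_r$, the string of length $2r+2$ with $e\in U$.

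The ambient dimension $2\dim U+\dim S$ is even for $X_r$ and odd for $Y_r$.

The dual of a transversal sextuple is transversal with the same dimension vector. So $X_r$ and $Y_r$ are self-dual. Duality exchanges the conditions $C_1\cap C_2\cap C_3\ne0$ and $I_1+I_2+I_3\ne V$, that is, $\ker h\neq0$ and $gU\ne S$. So $\Delta_r^*$ is the other string of length $2r+2$.

Passing to the derived datum deletes the first and last vector of each string. Hence the rank of $b_r$ for a nilpotent datum is the multiplicity of $X_r$.

A *lift* of a nilpotent datum $W_1$ is a nilpotent datum $W$ with $W'\cong W_1$ and with no strings of length 1 or 2. The module of a lift is determined by $W_1$, and $b(W)=0$.

**Lemma 5.** *Every nilpotent datum $W_1$ has a lift. In characteristic not 2 it is unique up to isometry. In characteristic 2:*

*(a) a lift is determined by the isometry class of $q$;*

*(b) if $W_1$ has no strings of length 1 and $q_1(L_1)=0$, then the lift is unique, $q\sim q_1$, and $q(L)=0$.*

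*Proof.* Choose a complement $D$ of $g_1U_1$ in $S_1$. Let $\pi:U_1\oplus D\to S_1$ be the surjection $\pi(u,d)=g_1u+d$. Extend $f_1$ to a bilinear form $F$ on $U_1\oplus D$ with $F-F^{\mathsf T}=\pi^*\sigma_1$. The values $F(d,d)$ on a basis of $D$ can be prescribed freely.

On $U=U_1\oplus D\oplus D^*$ define the nondegenerate form
$$f((u,d,\xi),(u',d',\xi'))=F((u,d),(u',d'))+\xi(d')+\xi'(d).$$
Embed the alternating space $(U_1\oplus D,\pi^*\sigma_1)$ in a symplectic space $S$ of least possible dimension. Let $g$ be the projection $U\to U_1\oplus D\subseteq S$. Then
$$K=D^*,\qquad H=U_1\oplus D^*,\qquad L=\ker g_1\oplus D^*,\qquad W'\cong W_1.$$

Minimality of $S$ gives $(gL)^\perp=gU$. If $ghs=0$, then $hs\in K$, and so $\sigma(s,gL)=f(hs,L)=0$, because $L\subseteq H$. Thus $s\in gU$. Together with $L\subseteq H$, this shows $\ker\theta^2\subseteq\operatorname{im}\theta$. So $W$ is a lift.

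Lemma 4 gives (a), and uniqueness in characteristic not 2.

For (b), let $W$ be any lift. The $\beta$-orthogonal of $H$ is $E=U\cap\ker\theta^3$. All strings of $W$ have length at least 4, so $L\subseteq E\subseteq H$. Then $L_1=E/K$, and the hypothesis gives $q(E)=0$.

Thus $q$ descends to a nonsingular form on $U/L$. In it, $E/L$ is totally singular and has orthogonal $H/L$. So this form is the sum of hyperbolic planes and the form induced on $H/E=U_1/L_1$. Hence $q\sim q_1$. The module fixes $\dim U$ and $\dim L$, so $q$ is determined up to isometry. Now apply (a). ∎

### Proof of Theorem B

By Proposition 3 and §5, an indecomposable triple is $\operatorname{Hyp}(N)$ with $N$ indecomposable, or $\Gamma(p,m;c)$, or $T(W)$ with $W$ nilpotent. In the last case, Lemma 2 shows that the module is one of
$$X_r,\qquad X_r^2,\qquad Y_r^2,\qquad\Delta_r\oplus\Delta_r^*.\tag{7}$$
Neither $Y_r$ nor $\Delta_r$ underlies a triple. So every datum of the first, third or fourth type is indecomposable.

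A datum of type $X_r^2$ is indecomposable exactly when $b_r$ is alternating, which requires characteristic 2. Indeed, a decomposition would diagonalize $b_r$. Conversely, if $b_r$ is not alternating, choose a homogeneous $e$ with $B(\theta^re,\theta^re)\ne0$. It generates a direct summand $X_r$. By (3), $B(\theta^ie,\theta^je)$ is zero for $i+j>2r$ and nonzero for $i+j=2r$. So this summand is nondegenerate, and it splits off by (S).

Every datum of a type in (7) arises by $r$ successive lifts from one with $r=0$. The relevant data with $r=0$ are as follows.

* **Type $X_0$.** Here $S=0$ and $f=\langle a\rangle$, with $a\in k^\times/k^{\times2}$. This is $X_0(a)$.
* **Type $X_0^2$, alternating, in characteristic 2.** Here $S=0$ and $(U,f)$ is a symplectic plane.
* **Type $Y_0^2$.** Here $U=0$ and $S$ is a symplectic plane.
* **Type $\Delta_0\oplus\Delta_0^*$.** Here $W'=0$, $b(W)=0$, $U=L$ is a plane, and $H=K$ is a line with $q(K)=0$. By Lemma 4 the datum is unique in characteristic not 2. In characteristic 2 it is determined by $q\cong\langle a,0\rangle$, where $a\in k$ is taken up to nonzero square factors. Call it $Z_0(a)$, allowing $a=0$ for the moment.

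Every $a$ occurs in the last case. Take $f=\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$, let $S$ be a symplectic plane, and let $g$ have the second coordinate line as its kernel.

**Characteristic not 2.** Lifts are unique. We obtain the triples $X_r(a)$, with $b_r=\langle a\rangle$. We also obtain one triple of each of the types $Y_r^2$ and $\Delta_r\oplus\Delta_r^*$. These must be $\operatorname{Hyp}(Y_r)$ and $\operatorname{Hyp}(\Delta_r)$.

**Characteristic 2.** A lift of a datum of type $X_0$ or $X_0^2$ has $K=0$ and $H=U$. So $q=q_1$, and the lift is unique. This defines $X_1(a)$.

Next let $W_1$ be one of $Y_0^2$, $Z_0(a)$ or $X_1(a)$, with $a\ne0$. In each case $S_1$ is a plane and $q_1$ vanishes on $\ker g_1$. For any lift, (4) gives $L/K=\ker g_1$. So $q$ descends to a nonsingular form $\varphi$ on $U/L=S_1$, with polar form $\sigma_1$ and $\varphi\circ g_1=q_1$. The free choice of $F(d,d)$ in Lemma 5 shows that every such $\varphi$ occurs. By Lemma 5(a), the lifts correspond bijectively to the isometry classes of these forms.

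For $Y_0^2$, the form $\varphi$ is an arbitrary nonsingular binary form. This defines $Y_1(\varphi)$.

In the other two cases, $g_1U_1$ is a line spanned by a vector of value $a$. Hence
$$\varphi\cong a[1,\alpha]:=a(x^2+xy+\alpha y^2),$$
with $\alpha$ arbitrary. For fixed $a$, these forms are classified by the Arf invariant $\alpha\in k/\wp(k)$. This defines $Z_1(a,\alpha)$ and $X_2(a,\alpha)$.

Lemma 5(b) applies to the three families just obtained. It also applies to $Z_0(0)$ and to the lift of the alternating $X_0^2$, both of which have $q=0$. So all further lifts are unique. This defines the families for all $r$ and shows that their parameters are complete invariants.

By (5) and Lemma 5(b), their invariants are as follows. Every $\kappa_j$ not listed is split.

| Triple | Forms $\kappa_j$, up to $\sim$ | Nonzero $b_j$ |
|---|---|---|
| $X_r(a,\alpha)$ | $a[1,\alpha]$ for $j\le r-2$; $\langle a\rangle$ for $j=r-1,r$ | $b_r=\langle a\rangle$ |
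| $Y_r(\varphi)$ | $\varphi$ for $j\le r-1$ | none |
| $Z_r(a,\alpha)$ | $a[1,\alpha]$ for $j\le r-1$; $\langle a\rangle$ for $j=r$ | none |

Here and below, $\alpha$ is to be ignored for $X_0$, $X_1$ and $Z_0$.

Hyperbolic triples have split $\kappa_j$ and alternating $b_j$. Therefore:

* $\operatorname{Hyp}(X_r)$ is the unique alternating datum of type $X_r^2$;
* $\operatorname{Hyp}(Y_0)$ is the unique datum of type $Y_0^2$, and for $r\ge1$, $\operatorname{Hyp}(Y_r)$ is $Y_r(\varphi)$ with $\varphi$ hyperbolic;
* $\operatorname{Hyp}(\Delta_r)$ is the $r$-fold lift of $Z_0(0)$.

The remaining data are exactly those in part 3 of the theorem.

**The hyperbolic triples.** Let $N$ be indecomposable. By Krull–Schmidt, $\operatorname{Hyp}(N)$ can decompose only if $N$ underlies a triple. So $N$ is then $X_r$ or the sextuple of some $\Gamma(p,m;c)$. We have seen that $\operatorname{Hyp}(X_r)$ decomposes exactly in characteristic not 2. In the other case $\operatorname{Hyp}(N)$ decomposes because $\chi_{p,m}$ is diagonalizable.

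Finally, Krull–Schmidt shows that $\operatorname{Hyp}(N)$ determines the unordered pair $\{N,N^*\}$. The map $(v,\xi)\mapsto(\xi,-v)$ is an isometry $\operatorname{Hyp}(N)\cong\operatorname{Hyp}(N^*)$. ∎

## 8. Consequences

Call $T$ *cancellable* if $T\perp T_1\cong T\perp T_2$ always implies $T_1\cong T_2$. In characteristic not 2 every triple is cancellable. This is known from [QSS] and also follows from Theorem A.

**Corollary C.** *In characteristic 2, a triple is cancellable if and only if each $\kappa_r(T)$ vanishes on its radical. Equivalently, $T$ has no orthogonal summand in the families $X$ and $Z$ of Theorem B.*

*Proof.* The two conditions are equivalent by the table in §7 and the facts on hyperbolic and invertible summands in §6.

If they hold, each $b_r(T)$ is alternating, and each $\kappa_r(T)$ is the sum of a nonsingular form and a zero form. These cancel by Lemma 1. The forms $\chi_{p,m}(T)$ cancel by Witt's theorem for Hermitian forms over a field with nontrivial involution. Sextuples cancel by Krull–Schmidt. Now apply Theorem A.

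Conversely, suppose $\kappa_r(T)$ takes a value $a\ne0$ on its radical. Then $\langle a\rangle$ is an orthogonal summand of $\kappa_r(T)$. The non-isometric triples $Z_r(a,0)$ and $\operatorname{Hyp}(\Delta_r)$ agree in every invariant of Theorem A except $\kappa_r$. There, one has a summand $\langle a,0\rangle$ where the other has $\langle0,0\rangle$. Since $\langle a,a\rangle\cong\langle a,0\rangle$ as quadratic forms, Theorem A gives
$$T\perp Z_r(a,0)\cong T\perp\operatorname{Hyp}(\Delta_r).\qquad∎$$

The pair $Z_r(1,0)$, $\operatorname{Hyp}(\Delta_r)$ also shows that no $\kappa_r$ can be omitted from Theorem A, over any field of characteristic 2.

Now let $k$ be perfect of characteristic 2. Fix the sextuple of some triple, and let $x_r,y_r,z_r$ be the multiplicities of $X_r,Y_r,\Delta_r$ in it. Call a pair of $\{0,1\}$-valued sequences $(d_r),(e_r)$ *admissible* if, for all $r\ge0$:

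* $d_r=0$ when $x_r=0$, and $d_r=1$ when $x_r$ is odd;
* $e_r\ge\max(d_r,d_{r+1})$, with equality when $z_r=0$.

Let $\Sigma(e)$ be the set of $r$ such that $e_r=0$ and at least one of $y_{r+1}$, $e_{r+1}$ is nonzero.

**Corollary D.** *The isometry classes of triples with this sextuple and with given forms $\chi_{p,m}$ are in bijection with*
$$\coprod_{(d,e)\ \mathrm{admissible}}(k/\wp(k))^{\Sigma(e)}.$$
*If $k$ is finite, the total number of classes with this sextuple is $\sum_{(d,e)}2^{|\Sigma(e)|}$. If $k$ is algebraically closed, it is the number of admissible pairs.*

*Proof.* Only the nilpotent part varies, so assume the triple is nilpotent. Put $d_r=1$ exactly when $b_r$ is not alternating. Put $e_r=1$ exactly when $\kappa_r$ is nonzero on its radical. By Theorem B and the table in §7, the pairs $(d,e)$ that occur are exactly the admissible ones.

Over a perfect field, $b_r$ is determined by its rank and $d_r$. The form $\kappa_r$ is determined by its dimension, the dimension of its radical, $e_r$, and, when $e_r=0$, its Arf invariant $A_r$. The sextuple fixes these ranks and dimensions. By Theorem A, it remains to find the possible values of the $A_r$.

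When $e_r=0$, the table gives $A_r=\sum_{j\ge r}\varepsilon_j$. Here $\varepsilon_j$ is the sum of the Arf parameters of the summands $X_{j+2}(a,\alpha)$, $Y_{j+1}(\varphi)$ and $Z_{j+1}(a,\alpha)$ in a decomposition, where we allow $\varphi$ to be hyperbolic.

If $e_r=0$ and $r\notin\Sigma(e)$, there are no such summands for $j=r$. Then $e_{r+1}=0$ and $A_r=A_{r+1}$. If $r\in\Sigma(e)$, there is such a summand. Varying its parameter changes $A_r$ arbitrarily, without changing $d$, $e$ or any $A_j$ with $j>r$. So the $A_r$ with $r\in\Sigma(e)$ are free and determine the others.

Finally, over a finite or algebraically closed field of characteristic 2, the forms $\chi_{p,m}$ are determined by their ranks. The group $k/\wp(k)$ has order 2 in the first case and order 1 in the second. ∎
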